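\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\wt}{\widetilde}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}

\title[Weak and quenched invariance principles]{An explicit conductance model with a weak but no quenched invariance principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Barlow, Burdzy and Tim\'ar that a random walk among ergodic conductances can satisfy the weak invariance principle and fail the quenched one. The environment is an explicit function of two i.i.d.\ sequences which obey a weak law of large numbers but no strong law.
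\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Let $E_d$ denote the set of nearest neighbour edges of $\Z^d$, $d\ge2$. An \emph{environment} is a family $(\mu_e)_{e\in E_d}$ of positive random variables on a probability space $(\Omega,\mathcal F,\bP)$. It is \emph{stationary} and \emph{ergodic} if its law has these properties under the group of translations of $\Z^d$, and \emph{symmetric} if its law is preserved by all lattice symmetries. Given $\om\in\Omega$, the variable speed random walk $X$ is the Markov chain with generator
\[
 \calL f(z)=\sum_{z'\sim z}\mu_{zz'}\bigl(f(z')-f(z)\bigr).
\]
Its law when started at $z$ is $P^z_\om$, with expectation $E^z_\om$. For a process $Z$ we put $Z^{(\eps)}_t=\eps Z_{t/\eps^2}$. The Skorokhod space $D([0,T],\R^d)$ is denoted by $\calD_T$, and $W$ is a standard Brownian motion in $\R^d$.

\begin{definition}
Let $\Sigma$ be a matrix, and consider the convergence
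\[
 E^0_\om F(X^{(\eps)})\to EF(\Sigma W)\qquad\text{as }\eps\to0 .
\]
The \emph{quenched functional CLT} (QFCLT) with limit $\Sigma W$ is the statement that this holds $\bP$-a.s., for all $T>0$ and all bounded continuous $F$ on $\calD_T$. The \emph{weak functional CLT} (WFCLT) is the same statement with convergence in $\bP$-probability. Both terms are also used along a sequence $\eps_n\to0$.
\end{definition}

For stationary ergodic environments, $\bE\mu_e<\infty$ is enough for the WFCLT \cite{DFGW}. In the plane the QFCLT holds when $\mu_e$ and $\mu_e^{-1}$ are both integrable \cite{Bi}; for moment conditions in higher dimensions see \cite{ADS,BS}. Barlow, Burdzy and Tim\'ar \cite[Theorem 1.3]{BBT1} showed that moments of order $p<1$ do not suffice. They constructed a planar environment with such moments in which, along a sequence $\eps_n$, the WFCLT holds and the QFCLT does not. In \cite{BBT2} they obtained the WFCLT without passing to a sequence, by a considerably longer argument.

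We prove the following theorem, which contains both results.

\begin{theorem}\label{T:main}
Let $d=2$. The environment \eqref{e:mu} is symmetric, stationary and ergodic, and $\bE(\mu_e^p\vee\mu_e^{-p})<\infty$ for every $0\le p<1$. Moreover:\\
(a) the WFCLT holds for $X^{(\eps)}$, as $\eps\to0$, with limit $W$;\\
(b) for $\bP$-a.e.\ $\om$ the $P^0_\om$-laws of $X^{(1/n)}$ on $\calD_1$ have no weak limit. In particular, along $\eps_n=1/n$ there is no $\Sigma$ for which the QFCLT holds with limit $\Sigma W$.
\end{theorem}

\begin{remark}
(1) Two ideas come from \cite{BBT1}: the QFCLT is spoiled by rare barriers which appear near the origin at infinitely many scales, and their effect on the diffusivity is offset by edges of high conductance. In \cite{BBT1} the obstacles are built scale by scale, and the high conductances are tuned by estimates of effective resistance. The proof also uses the QFCLT for elliptic environments and heat kernel bounds. None of these steps is needed here. The harmonic coordinates are explicit, the balance between high and low conductances is automatic, and (b) is a gambler's ruin estimate. Beyond elementary probability, we quote only the martingale functional CLT.\\
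(2) The ingredients are classical. Conductances equal to the ratio of dual to primal edge length, for which linear functions are harmonic, go back to Duffin \cite{Du}. Lemma \ref{L:wlln} is the usual truncation proof of the weak law for variables of St.\ Petersburg type \cite[Section VII.7]{Fe}, and Lemma \ref{L:ratio} reflects the failure of the corresponding strong law \cite{CR}. Lemma \ref{L:rev} is the $H_{-1}$ variance bound of \cite{KV}, proved by the antisymmetry argument of \cite{DFGW}. Other environments built from heavy tailed variables attached to lattice lines are studied in \cite{DF,DE}; in those models the conductances are constant along lines.\\
(3) The proof works in every dimension $d\ge2$; see Remark \ref{R:Zd}.
\end{remark}

Section \ref{s:env} defines the environment and verifies its elementary properties. Parts (a) and (b) of Theorem \ref{T:main} are proved in Sections \ref{s:weak} and \ref{s:quen}.

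\section{Construction of the environment}\label{s:env}

Let $\xi_k,\eta_k$, $k\in\Z$, be independent random variables with
\[
 \bP(\xi_k>t)=\bP(\eta_k>t)=1/t,\qquad t\ge1 .
\]
Put $a_x=\frac12(\xi_x+\xi_{x+1})$ and $b_y=\frac12(\eta_y+\eta_{y+1})$. All these variables are at least $1$. For $(x,y)\in\Z^2$ define
\begin{equation}\label{e:mu}
 \mu_{(x-1,y),(x,y)}=\frac{b_y}{2\xi_x},\qquad
 \mu_{(x,y-1),(x,y)}=\frac{a_x}{2\eta_y}.
\end{equation}
Thus if $\Z^2$ is drawn with column widths $\xi_x$ and row heights $\eta_y$, then $2\mu_e$ is the length of the edge dual to $e$ divided by the length of $e$.

\begin{lemma}
The environment \eqref{e:mu} is symmetric, stationary and ergodic, and $\bE(\mu_e^p\vee\mu_e^{-p})<\infty$ for $0\le p<1$.
\end{lemma}

\begin{proof}
Translations shift the two sequences, the reflection $x\mapsto-x$ replaces $(\xi_k)$ by $(\xi_{1-k})$, and the reflection in the diagonal exchanges $\xi$ and $\eta$. These maps generate the symmetries of $\Z^2$, and they preserve the law of $(\xi,\eta)$. Translation by $(1,1)$ acts as the shift of the i.i.d.\ sequence $(\xi_k,\eta_k)_{k\in\Z}$, so invariant events are trivial. Finally, the first edge in \eqref{e:mu} satisfies $\mu_e\le b_y$ and $\mu_e^{-1}\le2\xi_x$, and both bounds have finite $p$-th moments.
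\end{proof}

Define two-sided partial sums by
\[
 S_0=R_0=0,\qquad S_k-S_{k-1}=\xi_k,\qquad R_k-R_{k-1}=\eta_k,\qquad k\in\Z .
\]
From $(x,y)$ the walk increases $S_x$ by $\xi_{x+1}$ at rate $b_y/(2\xi_{x+1})$, and decreases it by $\xi_x$ at rate $b_y/(2\xi_x)$. The same computation applies to $R_y$. So for each of the functions $f(x,y)=S_x$ and $f(x,y)=R_y$, and every $z=(x,y)$,
\begin{equation}\label{e:harm}
 \calL f(z)=0,\qquad \sum_{z'\sim z}\mu_{zz'}\bigl(f(z')-f(z)\bigr)^2=a_xb_y .
\end{equation}
These identities hold for any two positive sequences $\xi,\eta$.

\begin{lemma}\label{L:wlln}
Let $N\ge1$ be an integer, $K\ge1$, and $m=1+\log(KN)$. Then
\[
 \bP\Bigl(\max_{|k|\le N}|S_k-km|>KN\Bigr)\le 6/K .
\]
\end{lemma}

\begin{proof}
With probability at least $1-2/K$, none of the $\xi_k$ with $-N<k\le N$ exceeds $KN$. The truncated variables $\xi_k\wedge KN$ have mean $m$ and second moment $2KN-1$. By Kolmogorov's inequality, on each side of the origin their centred partial sums exceed $KN$ in absolute value with probability at most $N\cdot2KN/(KN)^2=2/K$.
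\end{proof}

\section{Weak invariance principle}\label{s:weak}

We will use the following case of the martingale functional CLT \cite[Theorem 7.1.4]{EK}.

\begin{theorem}\label{T:mclt}
Let $M^n$ be square integrable c\`adl\`ag martingales in $\R^d$ with $M^n_0=0$, whose jumps are bounded by constants tending to $0$. Suppose that the predictable covariations of their coordinates are continuous, and that $\ip{M^{n,i},M^{n,j}}_t\to\delta_{ij}t$ in probability for all $i,j$ and $t$. Then $M^n\Rightarrow W$ in $\calD_T$ for every $T>0$.
\end{theorem}

The covariations will be controlled by the next lemma. A \emph{flow} on a graph is an antisymmetric function $J$ on its oriented edges, and $\dv J(u)=\sum_{v\sim u}J(u,v)$.

\begin{lemma}\label{L:rev}
Let $Z$ be the variable speed walk on a finite graph with vertex set $V$ and conductances $c_e>0$, started from the uniform distribution. For every flow $J$,
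\[
 E\Bigl(\int_0^t\dv J(Z_s)\,ds\Bigr)^2\le\frac{2t}{|V|}\sum_e\frac{J(e)^2}{c_e},
\]
where the sum is over unoriented edges.
\end{lemma}

\begin{proof}
Call the integral $I_t$, and let $Q_t$ be the sum of $J(u,v)/c_{uv}$ over all jumps $u\to v$ made by $Z$ up to time $t$. The compensator of $Q$ is $I$. Since $Z$ is stationary, the martingale $Q-I$ satisfies
\[
 E(Q_t-I_t)^2=\frac t{|V|}\sum_u\sum_{v\sim u}\frac{J(u,v)^2}{c_{uv}},
\]
which is the right side of the claim. Reversing time on $[0,t]$ preserves the law of $Z$, leaves $I_t$ unchanged and changes the sign of $Q_t$. Hence $E(Q_tI_t)=0$, and $EI_t^2\le E(Q_t-I_t)^2$.
\end{proof}

We now make the environment periodic on a scale slightly larger than $1/\eps$. For small $\eps>0$ set
\[
 K=\bigl(\log(1/\eps)\bigr)^{1/5},\qquad N=\lceil K/\eps\rceil,\qquad m=1+\log(KN),\qquad \Delta=\frac{2KN}{m-K}.
\]
As $\eps\to0$ we have $K\to\infty$, $\eps N\sim K$ and $m\sim K^5$. Therefore
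\begin{equation}\label{e:small}
 \eps^2\Delta^2(m+K)\sim4/K\to0,\qquad\text{and in particular}\quad\eps\Delta\to0 .
\end{equation}
Let $\wt\xi,\wt\eta$ be the $2N$-periodic sequences that agree with $\xi,\eta$ for $-N<k\le N$, and let $\bar\xi,\bar\eta$ be their averages over a period. A tilde will mark any object built from $\wt\xi,\wt\eta$ in place of $\xi,\eta$. The functions
\[
 \chi(k)=\wt S_k/\bar\xi-k,\qquad \psi(k)=\wt R_k/\bar\eta-k
\]
are $2N$-periodic.

Let $G_\eps$ be the event that $|S_k-km|\vee|R_k-km|\le KN$ for all $|k|\le N$. Lemma \ref{L:wlln} gives $\bP(G_\eps^c)\le12/K$. Since $2N\bar\xi=S_N-S_{-N}$, on $G_\eps$ we have $|\bar\xi-m|\le K$, and hence $|S_k-k\bar\xi|\le2KN$ for $|k|\le N$. The same holds for $\eta$. So on $G_\eps$,
\begin{equation}\label{e:good}
 |\bar\xi-m|\vee|\bar\eta-m|\le K,\qquad \|\chi\|_\infty\vee\|\psi\|_\infty\le\Delta .
\end{equation}

Let $Y=(Y^1,Y^2)$ be the walk in the environment $\wt\mu$, with laws $\wt P^z_\om$, and put
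\[
 M_t=\bigl(\wt S_{Y^1_t}/\bar\xi,\ \wt R_{Y^2_t}/\bar\eta\bigr)=Y_t+\bigl(\chi(Y^1_t),\psi(Y^2_t)\bigr),
 \qquad
 A_t=\int_0^t\frac{\wt a_{Y^1_s}\,\wt b_{Y^2_s}}{\bar\xi\,\bar\eta}\,ds .
\]
For fixed $\om$ and $\eps$, the process $M$ has bounded jumps and bounded jump rates, and its two coordinates never jump together. By \eqref{e:harm} it is therefore a square integrable martingale with
\begin{equation}\label{e:bracket}
 \ip{M^1}_t=(\bar\eta/\bar\xi)A_t,\qquad \ip{M^2}_t=(\bar\xi/\bar\eta)A_t,\qquad \ip{M^1,M^2}_t=0 .
\end{equation}

\begin{lemma}\label{L:clock}
Fix $t>0$ and let $U_\eps(z)=\wt E^z_\om(\eps^2A_{t/\eps^2}-t)^2$. Then $U_\eps(0)\to0$ in $\bP$-probability as $\eps\to0$.
\end{lemma}

\begin{proof}
On the torus $V=(\Z/2N\Z)^2$ define a flow by
\begin{align*}
 J\bigl((x-1,y),(x,y)\bigr)&=\frac{\wt b_y}{\bar\eta}\cdot\frac{\chi(x-1)+\chi(x)}2,\\
 J\bigl((x,y-1),(x,y)\bigr)&=\frac{\psi(y-1)+\psi(y)}2 .
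\end{align*}
We have $\frac12(\chi(x+1)-\chi(x-1))=\wt a_x/\bar\xi-1$, and similarly for $\psi$. Hence
\[
 \dv J(x,y)=\frac{\wt b_y}{\bar\eta}\Bigl(\frac{\wt a_x}{\bar\xi}-1\Bigr)+\Bigl(\frac{\wt b_y}{\bar\eta}-1\Bigr)
 =\frac{\wt a_x\wt b_y}{\bar\xi\,\bar\eta}-1,
\]
so that $A_s-s=\int_0^s\dv J(Y_r)\,dr$.

Suppose that $G_\eps$ holds. By \eqref{e:mu} and \eqref{e:good}, the ratio $J(e)^2/\wt\mu_e$ is at most $2\Delta^2\wt\xi_x\wt b_y/\bar\eta^2$ on the horizontal edge above, and at most $2\Delta^2\wt\eta_y/\wt a_x\le2\Delta^2\wt\eta_y$ on the vertical one. The average of $\wt b$ over a period is $\bar\eta\ge1$, so
\[
 \frac1{|V|}\sum_e\frac{J(e)^2}{\wt\mu_e}\le2\Delta^2\bigl(\bar\xi/\bar\eta+\bar\eta\bigr)\le4\Delta^2(m+K).
\]
Applying Lemma \ref{L:rev} to $Y$ modulo $2N$, at time $t/\eps^2$, we obtain
\[
 \frac1{|V|}\sum_{z\in V}U_\eps(z)\le8t\,\eps^2\Delta^2(m+K)\qquad\text{on }G_\eps .
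\]
Shifting $\wt\xi$ or $\wt\eta$ changes neither their joint law nor $\bar\xi,\bar\eta$. So the law of $U_\eps(z)$ does not depend on $z$, and
\[
 \bE\bigl(U_\eps(0)\wedge1\bigr)=\bE\,\frac1{|V|}\sum_{z\in V}\bigl(U_\eps(z)\wedge1\bigr)
 \le\frac{12}K+8t\,\eps^2\Delta^2(m+K).
\]
This tends to $0$ by \eqref{e:small}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}(a)]
It is enough to show that every sequence $\eps\to0$ has a subsequence along which, for $\bP$-a.e.\ $\om$, we have $X^{(\eps)}\Rightarrow W$ under $P^0_\om$ in every $\calD_T$.

Using $\bP(G_\eps^c)\to0$, Lemma \ref{L:clock} and a diagonal argument, choose a subsequence along which, $\bP$-a.s., $G_\eps$ holds eventually and $U_\eps(0)\to0$ for every rational $t>0$. Fix such an $\om$. Since $A$ is increasing, $\eps^2A_{t/\eps^2}\to t$ in $\wt P^0_\om$-probability for all $t$. By \eqref{e:small} and \eqref{e:good}, $\bar\xi/\bar\eta\to1$, and the jumps of $M^{(\eps)}$ are at most $\eps(1+2\Delta)\to0$. Thus \eqref{e:bracket} and Theorem \ref{T:mclt} give $M^{(\eps)}\Rightarrow W$. As $|M^{(\eps)}_t-Y^{(\eps)}_t|\le2\eps\Delta$ for all $t$, also $Y^{(\eps)}\Rightarrow W$.

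The environments $\mu$ and $\wt\mu$ agree on every edge with an endpoint in $(-N,N)^2$. We can therefore couple $X$ and $Y$, started at $0$, to coincide up to their exit time $\tau$ from this square. Since $\eps N\to\infty$ and $Y^{(\eps)}\Rightarrow W$, the probability that $\tau\le T/\eps^2$ tends to $0$ for each $T$. This shows that $X$ does not explode, and that $X^{(\eps)}\Rightarrow W$.
\end{proof}

\section{Quenched invariance principle fails}\label{s:quen}

At infinitely many scales, one column to the right of the origin is much wider than all the columns up to the same distance on the left put together.

\begin{lemma}\label{L:ratio}
With $\bP$-probability one, $\liminf_{n\to\infty}|S_{-n}|/\xi_n=0$.
\end{lemma}

\begin{proof}
By the second Borel--Cantelli lemma, the set
\[
 \Lambda=\{n\ge3:\ \xi_n>n\log n\log\log n\}
\]
is a.s.\ infinite. Lemma \ref{L:wlln}, with $N=n$ and $K=\log n$, shows that the events $B_n=\{|S_{-n}|\le4n\log n\}$ satisfy $\bP(B_n)\to1$. These events depend only on $(\xi_k)_{k\le0}$, so they are independent of $\Lambda$. Conditioning on $\Lambda$ and using Fatou's lemma, we find that a.s.\ $B_n$ occurs for infinitely many $n\in\Lambda$. For such $n$ we have $|S_{-n}|/\xi_n\le4/\log\log n$.
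\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}(b)]
By the proof of (a), a deterministic subsequence of $X^{(1/n)}$ converges in law to $W$ for $\bP$-a.e.\ $\om$. So it suffices to show that, for $\bP$-a.e.\ $\om$, the whole sequence does not. The set
\[
 H=\Bigl\{w=(w^1,w^2)\in\calD_1:\ \sup_{t\le1}w^1_t>1,\ \inf_{t\le1}w^1_t>-1\Bigr\}
\]
is open and has positive Wiener measure.

Let $\sigma$ be the first time at which the first coordinate $X^1$ hits $\{-n,n\}$. By \eqref{e:harm}, and since $X$ does not explode, $S_{X^1_{t\wedge\sigma}}-S_{-n}$ is a local martingale. It is bounded and nonnegative, and it starts at $|S_{-n}|$. If $X^{(1/n)}\in H$, then $X^1$ reaches $n$ before $-n$, and this martingale ends at $S_n-S_{-n}\ge\xi_n$. Optional stopping gives
\[
 P^0_\om\bigl(X^{(1/n)}\in H\bigr)\le|S_{-n}|/\xi_n .
\]
By Lemma \ref{L:ratio}, the left side has lower limit $0$ for $\bP$-a.e.\ $\om$. By the portmanteau theorem, this rules out $X^{(1/n)}\Rightarrow W$.
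\end{proof}

\begin{remark}\label{R:Zd}
For $d\ge3$ take $d$ independent copies $\xi^1,\dots,\xi^d$ of $\xi$, put $a^j_k=\frac12(\xi^j_k+\xi^j_{k+1})$, and set
\[
 \mu_{z-e_i,z}=\frac1{d-1}\sum_{j\ne i}\frac{a^j_{z_j}}{2\xi^i_{z_i}},
\]
where $e_1,\dots,e_d$ are the unit vectors. Symmetry, stationarity, ergodicity and the moment bounds follow as in Section \ref{s:env}. The partial sums of $\xi^i$, evaluated at $z_i$, are again harmonic. Formula \eqref{e:bracket} becomes
\[
 \ip{M^i}_t=\frac1{d-1}\sum_{j\ne i}\frac{\bar\xi^j}{\bar\xi^i}\,A^{ij}_t,
\]
where $A^{ij}$ is the functional $A$ formed from the coordinates $i$ and $j$. To estimate $A^{ij}$, use the flow of Lemma \ref{L:clock} in every plane parallel to $e_i$ and $e_j$. The conductances in such a plane are at least $1/(d-1)$ times those in \eqref{e:mu}, so the energy bound is multiplied by $d-1$. The rest of the proof is unchanged, and the conclusions of Theorem \ref{T:main} hold in $\Z^d$.
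\end{remark}

\end{document}
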